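# Projection methods for the Poisson–Nernst–Planck system: error bounds for all time without a CFL condition, and energy dissipation at every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tong and Cai proved that their positivity-preserving, mass-conserving Crank–Nicolson projection scheme for the Poisson–Nernst–Planck system has error $O(\tau^2+h^2)$ on bounded time intervals, provided $\tau\le C_0h$. We prove this bound for the same scheme uniformly on $[0,\infty)$, with no relation between $\tau$ and $h$. We then construct projection schemes of arbitrarily high orders $q$ in time and $r$ in space. For every time step and mesh, they preserve positivity and mass, dissipate the original free energy and the electric energy, and have error $O((\tau^q+h^r)e^{-\gamma t})$ for all $t\ge0$. The initial concentrations may vanish.

## 1. Introduction

We consider the Poisson–Nernst–Planck (PNP) system
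$$
p_t=\Delta p+\nabla\cdot(p\nabla\phi),\qquad n_t=\Delta n-\nabla\cdot(n\nabla\phi),\qquad-\Delta\phi=p-n,\qquad \int\phi=0 \tag{1}
$$
on $(\mathbb R/2\pi\mathbb Z)^d$, $d\le3$, with the measure normalized to have total mass one. Other periodic cubes reduce to this one by scaling. We write $u=(u_1,u_2)=(p,n)$. The initial datum $u_0$ is nonnegative, and both its components have mean $\bar c>0$.

### Known results

Tong and Cai [1], building on the Lagrange multiplier approach of Cheng and Shen [2], follow a linear Crank–Nicolson/Adams–Bashforth step by the $L^2$ projection onto nonnegative functions of the correct mass. They call this scheme CNFDP. Their main theorem bounds its $L^2$ error on $[0,T]$ by $C_T(\tau^2+h^2)$, assuming $\tau\le C_0h$. Their proof uses inverse inequalities and gives a constant that grows exponentially with $T$. They observe energy decay only numerically. Later analyses of such projections include [3] for Keller–Segel systems and [4], which gives conditional optimal estimates for convection–diffusion equations.

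Positivity, mass conservation, dissipation of the original free energy and optimal convergence have been obtained together for PNP at second order, by Liu, Wang, Wise, Yue and Zhou [5]; see also Ding, Ji and Xu [6]. These results concern strictly positive concentrations on bounded time intervals.

The high-order schemes of Huang and Shen [7] and the second-order exponential scheme of Li and Li [8] dissipate modified energies. For Keller–Segel equations, Fang and Cheng [9] combine projection with an energy correction and analyze the error at second order. For semilinear equations of Allen–Cahn type, arbitrarily high order is known to be compatible with cut-off [10] and with original energy dissipation [11].

### What is new

1. **Theorem 1** removes both the CFL condition and the dependence on $T$ from the main theorem of [1]. The scheme and the regularity hypothesis are unchanged.
2. **Theorem 2** combines arbitrary order, positivity, mass conservation and decay of the original energies with an optimal error bound. The bound decays exponentially in time and holds for all $\tau$ and $h$.

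To my knowledge, the combination in Theorem 2 was not known for PNP beyond second order in time, even on a bounded interval with positive data.

The difficulty in Theorem 1 is that Crank–Nicolson controls only the gradients of midpoint values, whereas the nonlinearity is evaluated at extrapolated values. We observe that positivity makes the projected solution *pointwise* at most twice the modulus of the midpoint value. This replaces the inverse inequality.

The difficulty in Theorem 2 is the singularity of the entropy at vacuum. We handle it through the one-sided bound $u_t\ge-C\sqrt u$.

Like the main theorem of [1], both results concern the periodic two-species system (1) without fixed charges. We do not claim that CNFDP itself dissipates energy.

## 2. Schemes and results

### Spatial discretization

Let $h=2\pi/N$ with $N\ge2$, and let $t_k=k\tau$. On periodic grid functions put $\langle f,g\rangle=N^{-d}\sum_xf(x)g(x)$, with norm $\|\cdot\|$ and corresponding $L^p$ norms. For pairs of functions we sum over the components. Let $I_h$ denote sampling on the grid and $\Pi$ subtraction of the grid mean.

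Let $D_j^\pm$ be the one-sided difference quotients. Put
$$
\mathcal A_jf(x)=\tfrac12\big(f(x)+f(x-he_j)\big),\qquad Y_j=-\tfrac{h^2}4D_j^+D_j^-,\qquad b_l=4^{-l}\tbinom{2l}{l}.
$$
For even $r\ge2$ define
$$
D_j=D_j^-\sum_{0\le l<r/2}\frac{b_l}{2l+1}Y_j^l,\qquad M_j=\mathcal A_j\sum_{0\le l<r/2}b_lY_j^l,\qquad\Delta_h=-\sum_jD_j^*D_j .
$$
For $r=2$ these are the operators of [1].

On the Fourier mode $\kappa\in(-N/2,N/2]^d$, the two sums are Taylor polynomials of $y^{-1}\arcsin y$ and $(1-y^2)^{-1/2}$, evaluated at $y=\sin(\kappa_jh/2)$. Hence $D_jf$ and $M_jf$ approximate $\partial_jf$ and $f$ at $x-he_j/2$ to order $r$. The symbol of $-\Delta_h$ lies between $4|\kappa|^2/\pi^2$ and $|\kappa|^2$. Its smallest positive value $\lambda_h$ tends to $1$ as $h\to0$.

We use the norms
$$
|f|_s=\|(-\Delta_h)^{s/2}\Pi f\|,\qquad\|f\|_{H^s}=\|f\|+|f|_s .
$$

Let $X$ be the space of pairs of mean-zero grid functions. For $w\in X$ put $\phi[w]=(-\Delta_h)^{-1}(w_1-w_2)$. For any pair $v$ and any $w\in X$ put
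$$
B(v,w)=\Big(-\sum_jD_j^*\big(M_jv_1\,D_j\phi[w]\big),\ \sum_jD_j^*\big(M_jv_2\,D_j\phi[w]\big)\Big),\qquad Q(w)=B(w,w).
$$

Numerical solutions are written $u^k=c+w^k$ and $\phi^k=\phi[w^k]$, where $w^k\in X$ and $c$ is the discrete mean. Likewise $\tilde u^k=c+\tilde w^k$. The discrete drift is
$$
B(c+w,w)=-Jw+Q(w),\qquad Jw=c\,(w_1-w_2,\ w_2-w_1).
$$
The operator $J$ is symmetric, commutes with $\Delta_h$, and satisfies $0\le J\le2c$. Put $A=-\Delta_h+J$.

For $0\le\delta<c$, let $P_\delta$ be the $L^2$ projection of $X$ onto the convex set
$$
K_\delta=\{w\in X:\ c+w\ge\delta\}.
$$
Errors are measured by
$$
\mathrm{Err}_s^k=\|u^k-I_hu(t_k)\|_{H^s}+\|\phi^k-I_h\phi(t_k)\|_{H^{s+2}} .
$$

### The scheme of Tong and Cai

Take $r=2$ and
$$
c=\max_i\langle I_hu_{0,i},1\rangle,\qquad u_i^0=\frac{c\,I_hu_{0,i}}{\langle I_hu_{0,i},1\rangle}.
$$
With $\hat w^k=\frac32w^k-\frac12w^{k-1}$, CNFDP reads
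$$
\begin{aligned}
(\tilde w^1-w^0)/\tau&=\Delta_h\tilde w^1-Jw^0+Q(w^0),\\
(\tilde w^{k+1}-w^k)/\tau&=\tfrac12\Delta_h(\tilde w^{k+1}+w^k)-J\hat w^k+Q(\hat w^k)\qquad(k\ge1),\\
w^{k+1}&=P_0\tilde w^{k+1}\qquad(k\ge0).
\end{aligned}\tag{2}
$$

**Theorem 1.** *Assume, as in [1], that $p,n,\phi\in C^3([0,T];C^4)$ for some $T>0$. Then the solution of (1) is global. There are $C,\epsilon_0>0$, depending only on this solution, such that scheme (2) satisfies*
$$
\sup_{k\ge0}\mathrm{Err}_0^k\le C(\tau^2+h^2)\qquad\text{whenever }\tau^2+h^2\le\epsilon_0 .
$$

### Schemes of arbitrary order

Fix an integer $q\ge2$, an even $r\ge4$, a rate $\gamma\in(0,1)$ and $\sigma\in\{0,2\}$. Put
$$
c=\bar c,\qquad\epsilon=\tau^q+h^r,\qquad\delta=c\min\{\epsilon,\tfrac12\}.
$$

Let $\mathcal I$ be polynomial interpolation at the $q$ nodes $j\tau/(q-1)$, $0\le j<q$. Given $w\in X$, define stages on $[0,\tau]$ by
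$$
v_0\equiv w,\qquad v_\ell'+Av_\ell=\mathcal IQ(v_{\ell-1}),\quad v_\ell(0)=w\quad(1\le\ell\le q),\tag{3}
$$
and set $\Psi w=v_q(\tau)$. This is an interpolation-based exponential Runge–Kutta method, of the kind considered in [11]. The FFT and the variables $w_1\pm w_2$ diagonalize $A$, so $\Psi$ is evaluated explicitly in $O(N^d\log N)$ operations.

Define
$$
G_1(w)=\sum_i\big\langle c+w_i,\ \log(1+w_i/c)\big\rangle,\qquad G_2(w)=\tfrac12|\phi[w]|_1^2,\qquad G_3(w)=\|w\|^2 .
$$
Thus $G_2$ is the electric energy, and $G_1+G_2+2c\log c$ is the original discrete free energy
$$
\langle p\log p+n\log n,1\rangle+\tfrac12|\phi|_1^2 .
$$

The scheme is
$$
\tilde w^0=(1-\sigma\delta/c)\,\Pi I_hu_0,\qquad w^0=P_\delta\tilde w^0,\qquad w^{k+1}=\theta_kP_\delta\Psi w^k,\tag{4}
$$
where $\theta_k$ is the largest $\theta\in[0,1]$ such that
$$
G_i(\theta P_\delta\Psi w^k)\le e^{-2\gamma\tau}G_i(w^k),\qquad i=1,2,3 .
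$$
The choice $\sigma=0$ is the plain initialization, while $\sigma=2$ lifts the data slightly off vacuum. Finding $\theta_k$ requires solving at most one convex scalar equation. Scaling toward the mean follows the limiter of Zhang and Shu [12]; see [13] for entropy limiters for conservation laws.

**Theorem 2.** *Let $u_0\ge0$ be smooth. There is $C=C(u_0,q,r,\gamma)$ such that, for **every** $\tau>0$ and $N\ge2$, scheme (4) is well defined and has the following properties for all $k\ge0$.*

*(a) Both components of $u^k$ have mean $\bar c$ and are at least $\delta>0$.*

*(b) $G_i(w^{k+1})\le e^{-2\gamma\tau}G_i(w^k)$ for $i=1,2,3$. In particular, the free energy and the electric energy are nonincreasing.*

*(c) $\mathrm{Err}_0^k\le C(\tau^q+h^r)e^{-\gamma t_k}$.*

*Moreover:*

*(d) If $\tau+h^2$ is sufficiently small, then $\theta_k=1$ for all $k\ge0$. Thus the projection scheme without the limiter already satisfies (b).*

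*(e) Suppose that $\sigma=2$ or that $u_0>0$. For each integer $s\ge0$, if $\tau+h^2$ is sufficiently small, then*
$$
\mathrm{Err}_s^k\le C_s(\tau^q+h^r)e^{-\gamma t_k}\qquad(k\ge0).
$$
*In particular, this bound holds in the maximum norm.*

Properties (a) and (b) are built into the scheme. The substance of the theorem is that enforcing them at every step costs no accuracy. The solution $p=n=\bar c(1+e^{-t}\cos x_1)$ shows that no convergent scheme can satisfy (b) with $\gamma>1$.

## 3. Preliminaries

Constants never depend on $\tau$, $h$, $k$ or $t$. We fix $\gamma<\alpha<\beta<1$. For Theorem 1, any $\beta\in(0,1)$ will do, and we put $\epsilon=\tau^2+h^2$.

### The exact solution

For $\nu\ge0$ put
$$
g_{1,\nu}(t)=\sum_i\int(u_i+\nu)\log\frac{u_i+\nu}{\bar c+\nu},\qquad g_2(t)=\frac12\int|\nabla\phi|^2,\qquad g_3(t)=\int|u-\bar c|^2,
$$
and let $g_1=g_{1,0}$. We use the sharp logarithmic Sobolev inequality
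$$
\int f\log\frac f{\int f}\le\frac12\int\frac{|\nabla f|^2}f\qquad(f>0\text{ smooth}).
$$
It holds on the circle [14], and hence on the torus by tensorization. The next lemma collects standard facts.

**Lemma 3.** *Let $u_0\ge0$ be continuous.*

*(i) The solution is global, and smooth for $t>0$. For each $t_*>0$, on $[t_*,\infty)$ the function $u$ has a positive lower bound, and $u-\bar c$, $\phi$ and all their derivatives are $O(e^{-\beta t})$ uniformly in $x$. For smooth data these decay estimates hold on $[0,\infty)$.*

*(ii) Each of $g_2$, $g_3$ and $g_{1,\nu}$ with $\nu>0$ satisfies $g'\le-2g$.*

*(iii) For smooth data, each of $g_1,g_2,g_3$ is either identically zero or positive on $[0,\infty)$.*

*Proof.* We have $\|\nabla\phi\|_{L^\infty}\le C\|p-n\|_{L^\infty}$. Duhamel's formula therefore gives a unique local continuous solution, with existence time controlled by $\|u_0\|_{L^\infty}$. It is smooth for $t>0$. Write the equations as
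$$
p_t=\Delta p+\nabla\phi\cdot\nabla p-p(p-n),\qquad n_t=\Delta n-\nabla\phi\cdot\nabla n-n(n-p).
$$
The strong maximum principle gives $u>0$ for $t>0$. Where $\max_{x,i}u_i$ is attained, the corresponding reaction term is nonpositive, so this maximum does not increase. Hence the solution is global and bounded. Parabolic regularity bounds all its derivatives uniformly on $[t_*,\infty)$, and on $[0,\infty)$ for smooth data.

For smooth convex $F$, let $\Theta'(x)=xF''(x)$. Integration by parts gives
$$
\frac d{dt}\sum_i\int F(u_i)=-\sum_i\int F''(u_i)|\nabla u_i|^2-\int(\Theta(p)-\Theta(n))(p-n),
$$
and the last integral is nonnegative. The Poincaré inequality now gives (ii) for $g_3$. The logarithmic Sobolev inequality, applied to $u_i+\nu$, gives it for $g_{1,\nu}$. Also
$$
g_2'=-\int(p-n)^2-\int(p+n)|\nabla\phi|^2\le-2g_2 .
$$

Interpolating $g_3\le Ce^{-2t}$ with the uniform derivative bounds gives the decay of all spatial derivatives. The equations give the decay of time derivatives. The lower bound follows from positivity and $u\to\bar c$. This proves (i).

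For (iii) we use the classical Dirichlet quotient argument. Both $y=u-\bar c$ and $y=p-n$ satisfy $y_t-\Delta y=f$ with $\|f\|_{L^2}\le C\|y\|_{L^2}$. While $y\ne0$, the quotient $\Lambda=\|\nabla y\|_{L^2}^2/\|y\|_{L^2}^2$ satisfies
$$
\Lambda'\le\frac{\|f\|_{L^2}^2}{2\|y\|_{L^2}^2}\le C,\qquad(\log\|y\|_{L^2})'\ge-\Lambda-C .
$$
So $y$ cannot vanish in finite time unless $y(0)=0$. In that case $y\equiv0$ by (ii). ∎

### Discrete estimates

**Lemma 4.** *We have $\|f\|_{L^4}\le C\|f\|_{H^1}$ and $\|f\|_{L^\infty}\le C\|f\|_{H^2}$. For any pair $v$ and any $w\in X$,*
$$
|B(v,w)|_{-1}\le C\min\big\{\|v\|_{L^\infty}|w_1-w_2|_{-1},\ \ \|v\|_{L^4}\|w\|,\ \ \|v\|\,|w|_1\big\}.\tag{5}
$$
*For $v,\bar v\in X$, an integer $s\ge0$ and $\bar s=\max\{s,1\}$,*
$$
|Q(v)-Q(\bar v)|_{s-1}\le C_s\big(|v|_{\bar s}+|\bar v|_{\bar s}\big)|v-\bar v|_s .\tag{6}
$$

*Proof.* Let $\mathcal F$ be the discrete Fourier transform and $\varpi(\kappa)=1+|\kappa|$. Since $\sum_\kappa\varpi^{-4}\le C$ for $d\le3$, Hölder's inequality gives
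$$
\|\mathcal Ff\|_{\ell^{4/3}}\le C\|f\|_{H^1},\qquad\|\mathcal Ff\|_{\ell^1}\le C\|f\|_{H^2}.
$$
The embeddings follow by Hausdorff–Young.

Next, $|B(v,w)|_{-1}\le\sum_{i,j}\|M_jv_i\,D_j\phi[w]\|$, and $M_j$ is bounded on every $L^p$. Hölder's inequality and the embeddings give (5), and hence (6) for $s=0$.

The weight $\varpi$ is subadditive on $\mathbb Z_N^d$. For $s\ge1$, Young's convolution inequality therefore gives
$$
\begin{aligned}
\|fg\|_{H^s}&\le C\|\varpi^s\mathcal Ff\|_{\ell^2}\|\mathcal Fg\|_{\ell^1}+C\|\mathcal Ff\|_{\ell^{4/3}}\|\varpi^s\mathcal Fg\|_{\ell^{4/3}}\\
&\le C\|f\|_{H^s}\|g\|_{H^{s+1}} .
\end{aligned}
$$
Thus $|B(v,w)|_{s-1}\le C|v|_s|w|_s$ on $X\times X$, which gives (6). ∎

The seminorm $|f|_1$ is uniformly equivalent to $\sum_j\|D_j^-f\|$. Hence, for Lipschitz $F$,
$$
|F(f)|_1\le C\operatorname{Lip}(F)\,|f|_1 .\tag{7}
$$

As in [1, 2], the optimality conditions for $P_\delta$ give constants $\xi_i$ with
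$$
c+(P_\delta w)_i=\max\{c+w_i-\xi_i,\ \delta\},\qquad\xi_i\ge0 .\tag{8}
$$
The sign of $\xi_i$ follows by taking means. By (7), (8) and the convexity of $K_\delta$,
$$
|P_\delta w|_1\le C|w|_1,\qquad\|P_\delta w-V\|^2+\|P_\delta w-w\|^2\le\|w-V\|^2\quad(V\in K_\delta).\tag{9}
$$

### A reference solution

Put
$$
W(t)=(1-2\epsilon)\,\Pi I_hu(t),\qquad W^k=W(t_k).
$$
By Lemma 3, $|\partial_t^jW|_s\le Ce^{-\beta t}$. This holds for $j\le3$ and $s\le2$ in the setting of Theorem 1, and for all $j,s$ in that of Theorem 2.

**Lemma 5.** *Let $\epsilon$ be small. Let $s=0$ in the setting of Theorem 1, and let $s\ge0$ be any integer in that of Theorem 2. Then*
$$
c+W\ge\tfrac12I_hu+\tfrac32\bar c\epsilon,\tag{10}
$$
$$
W'+AW=Q(W)+R,\qquad|R(t)|_{s-1}\le C_s\epsilon e^{-\beta t},\tag{11}
$$
$$
\mathrm{Err}_s^k\le C_s\big(|w^k-W^k|_s+\epsilon e^{-\beta t_k}+|c-\bar c|\big).\tag{12}
$$
*In Theorem 1, $|c-\bar c|\le Ch^3$.*

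*Proof.* The trapezoidal rule has error $O(h^{r+1})$ on periodic $C^{r+1}$ functions. So the grid means of $I_hu_i-\bar c$ and $I_h\phi$ are $O(h^{r+1}e^{-\beta t})$. This bounds $c-\bar c$ and gives
$$
c+W=(1-2\epsilon)I_hu+2\bar c\epsilon+O(h^{r+1}).
$$
Since $h^{r+1}\le h\epsilon$, (10) follows.

Insert $I_hu$ and $I_h\phi$ into the spatially discretized equations. By Taylor's formula with integral remainder, the residuals are $O(h^re^{-\beta t})$ in $H^s$. The exponential factor is present because every term contains $u-\bar c$ or $\phi$, or one of their derivatives. The residual in the Poisson equation yields
$$
\|\phi[W]-I_h\phi\|_{H^{s+2}}\le C\epsilon e^{-\beta t}.
$$
Together with the definition of $W$, this proves (12).

Finally, replace $I_hu$ by $c+W$ and $I_h\phi$ by $\phi[W]$. The time derivatives, Laplacians and drift fluxes change by $O(\epsilon e^{-\beta t})$ in $H^s$. This proves (11). ∎

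## 4. Proof of Theorem 1

Put
$$
e^k=w^k-W^k,\qquad\tilde e^k=\tilde w^k-W^k,\qquad\chi^k=\tilde e^k-e^k,\qquad m^k=\tfrac12(\tilde e^{k+1}+e^k).
$$
Set $m^{-1}=0$ and
$$
\mu_k^2=|m^k|_1^2+|m^{k-1}|_1^2+|m^{k-2}|_1^2\qquad(k\ge1).
$$
By (10), $W^k\in K_0$. Hence (9) gives
$$
\|e^k\|^2+\|\chi^k\|^2\le\|\tilde e^k\|^2\qquad(k\ge1).\tag{13}
$$

**Step 1: the error equations.** Each $e_i^0$ is an $O(\epsilon)$ multiple of $\Pi I_hu_{0,i}$, so $|e^0|_2\le C\epsilon$. By (6), (11) and Taylor expansion in time,
$$
\tilde e^1-\tau\Delta_h\tilde e^1=e^0+\tau(f_a+f_b),\qquad\|f_a\|\le C\tau,\quad|f_b|_{-1}\le C\epsilon .
$$
Testing with $\tilde e^1$ gives $\|\tilde e^1\|^2+\tau|\tilde e^1|_1^2\le C\epsilon^2$. Therefore
$$
\|e^0\|^2+\|e^1\|^2+\|\chi^1\|^2+\tau|m^0|_1^2\le C\epsilon^2 .\tag{14}
$$

For $k\ge1$, with hats denoting extrapolation as in (2),
$$
\frac{\tilde e^{k+1}-e^k}\tau=\Delta_hm^k-J\hat e^k+Q(\hat e^k)+f^k .\tag{15}
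$$
Here $f^k$ is $B(\hat W^k,\hat e^k)+B(\hat e^k,\hat W^k)$ minus the truncation error of $W$. Expanding about $t_k+\tau/2$ and using (5), (6) and (11), we get
$$
|f^k|_{-1}\le Ce^{-\beta t_k}\big(\|\hat e^k\|+\epsilon\big).\tag{16}
$$

**Step 2: pointwise control by midpoint values.** By (8) and $u^{k-1}\ge0$, for $k\ge1$ we have componentwise at every node
$$
0\le u^k\le(\tilde u^k)^+\le(\tilde u^k+u^{k-1})^+=\big(2c+W^k+W^{k-1}+2m^{k-1}\big)^+ .
$$
Thus $|e^k|\le C+2|m^{k-1}|$ pointwise, and this also holds for $k=0$. Consequently, for some constant $C_1$,
$$
|\hat e^k|\le C_1+3|m^{k-1}|+|m^{k-2}|\qquad(k\ge1).
$$
Let $a^k$ be $\hat e^k$ truncated pointwise to $[-C_1,C_1]$. Then
$$
\|a^k\|_{L^\infty}\le C_1,\qquad\|a^k\|\le\|\hat e^k\|,\qquad\|\hat e^k-a^k\|_{L^4}\le C\mu_k .\tag{17}
$$

**Step 3: splitting the extrapolated error.** Direct substitution shows that $\hat e^k=y^k+z^k$, where
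$$
y^k=2m^k-m^{k-1},\qquad z^k=\tfrac12\chi^k-(\tilde e^{k+1}-e^k).
$$
Write
$$
Q(\hat e^k)=B(a^k,z^k)+B(\hat e^k-a^k,\hat e^k)+B(a^k,y^k).
$$
Suppose $\|\hat e^k\|\le\eta$, where $\eta\le1$ will be fixed below. Apply the three bounds in (5) to these three terms, in order. By (17),
$$
|Q(\hat e^k)|_{-1}\le C|z^k|_{-1}+C\eta\mu_k .\tag{18}
$$
Substituting (15) into the definition of $z^k$ and using (18) gives
$$
|z^k|_{-1}\le C\|\chi^k\|+C\tau\big(\mu_k+|z^k|_{-1}+|f^k|_{-1}\big).
$$
For small $\tau$ we absorb the term $C\tau|z^k|_{-1}$ and obtain
$$
|z^k|_{-1}\le C\|\chi^k\|+C\tau\big(\mu_k+|f^k|_{-1}\big).\tag{19}
$$

**Step 4: the energy estimate.** Since $J\ge0$,
$$
2\langle Jy^k,m^k\rangle\ge\langle Jm^k,m^k\rangle-\langle Jm^{k-1},m^{k-1}\rangle .
$$
Test (15) with $2\tau m^k$ and use (18) and (19):
$$
\begin{aligned}
&\|\tilde e^{k+1}\|^2-\|e^k\|^2+2\tau|m^k|_1^2+\tau\langle Jm^k,m^k\rangle-\tau\langle Jm^{k-1},m^{k-1}\rangle\\
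&\qquad\le2\tau\big\langle-Jz^k+Q(\hat e^k)+f^k,\ m^k\big\rangle\\
&\qquad\le C\tau\mu_k\big((\eta+\tau)\mu_k+\|\chi^k\|+|f^k|_{-1}\big)\\
&\qquad\le\tfrac13\tau\mu_k^2+\|\chi^k\|^2+C\tau|f^k|_{-1}^2 .
\end{aligned}
$$
The last inequality holds once $\eta$ and $\tau$ are below a fixed constant. Fix such an $\eta$.

Assume that $\|e^k\|\le\eta/2$ for $k\le l$, so that $\|\hat e^k\|\le\eta$ for $1\le k\le l$. Sum over these $k$. The terms $\|\chi^k\|^2$ with $k\ge2$ are absorbed by (13), and
$$
\tfrac13\sum_{k=1}^l\mu_k^2\le\sum_{k=0}^l|m^k|_1^2 .
$$
With (14) and (16) we obtain
$$
\|e^{l+1}\|^2+\tau\sum_{k=0}^l|m^k|_1^2\le C\epsilon^2+C\tau\sum_{k=0}^le^{-2\beta t_k}\|e^k\|^2 .
$$
Since $\tau\sum_{k\ge0}e^{-2\beta t_k}\le C$, the discrete Gronwall inequality gives $\|e^{l+1}\|\le C_*\epsilon$, with $C_*$ independent of $l$.

For small $\epsilon$ we have $C_*\epsilon\le\eta/2$. The induction, which starts from (14), therefore continues for all $l$. Now (12) proves Theorem 1. ∎

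## 5. Proof of Theorem 2

Each $G_i$ is continuous, convex and nonnegative on $K_\delta$, and vanishes at $0\in K_\delta$. Hence $\theta_k$ exists, and (a) and (b) hold.

Put $\zeta=\tau+h^2$. By (b) with $i=3$ and Lemma 3, $\mathrm{Err}_0^k\le Ce^{-\gamma t_k}$ for all $\tau$ and $h$. This proves (c) when $\zeta$ is bounded away from zero.

From now on $\zeta$ is small, so that
$$
\lambda_h\ge\beta,\qquad\epsilon\le\zeta^2,\qquad\delta=c\epsilon,\qquad|\log\delta|\le C|\log\zeta| .
$$
By (10), $W(t)\in K_\delta$ for all $t$.

### 5.1. One step of the integrator

Write $[f]_s=\max_{0\le t\le\tau}|f(t)|_s$. If $y'+Ay=f$ in $X$, then
$$
[y]_s\le|y(0)|_s+\min\{\sqrt\tau\,[f]_{s-1},\ \tau[f]_s\},\tag{20}
$$
$$
|y(\tau)|_s^2\le e^{-2\alpha\tau}|y(0)|_s^2+C\tau[f]_{s-1}^2 .\tag{21}
$$
These follow from Duhamel's formula and the inequalities
$$
\frac d{dt}|y|_s^2\le-2|y|_{s+1}^2+2|f|_{s-1}|y|_{s+1},\qquad|y|_{s+1}^2\ge\beta|y|_s^2 .
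$$

If $f$ is a polynomial of degree less than $q$, then also
$$
|y(\tau)-e^{-\tau A}y(0)|_{s+2}\le C[f]_s .\tag{22}
$$
To see this, expand $f$ in the Lagrange basis $L_j$ of $\mathcal I$. For each eigenvalue $a$ of $A$, we have $\big|\int_0^\tau e^{-a(\tau-t)}L_j(t)\,dt\big|\le C/a$.

**Lemma 6.** *Let $s\ge0$ be an integer and $\bar s=\max\{s,1\}$. Suppose $|w|_{\bar s},|\bar w|_{\bar s}\le\rho$, with $\sqrt\tau\rho$ below a constant depending on $s$. Then the corresponding stages satisfy*
$$
[v_\ell]_{\bar s},\ [\bar v_\ell]_{\bar s}\le2\rho,\qquad[v_\ell-\bar v_\ell]_s\le2|w-\bar w|_s,
$$
*and*
$$
|\Psi w-\Psi\bar w|_s\le e^{-\alpha\tau+C\tau\rho^2}|w-\bar w|_s .\tag{23}
$$
*For $s=0$, the differences $e=w-\bar w$ and $e^+=\Psi w-\Psi\bar w$ also satisfy*
$$
\begin{gathered}
|e^+|_1\le C(\zeta^{-1/2}+\rho)\|e\|,\qquad|e^+|_2\le C\zeta^{-1}\|e\|+C\rho^2,\\
\|e^+-e\|\le C\tau(\zeta^{-1}+\rho\zeta^{-1/2})\|e\| .
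\end{gathered}\tag{24}
$$

*Proof.* The stage bounds follow by induction on $\ell$ from (6) and (20). Hence the forcing $f=\mathcal I\big(Q(v_{q-1})-Q(\bar v_{q-1})\big)$ satisfies
$$
[f]_{s-1}\le C\rho|w-\bar w|_s,\qquad[f]_0\le C\rho^2 .
$$
Now (21) gives (23).

For (24), write $e^+=e^{-\tau A}e+F$. The spectrum of $A$ lies in $(0,Ch^{-2}]$, and $\min\{\tau^{-1},h^{-2}\}\le2/\zeta$. Therefore
$$
|e^{-\tau A}e|_j\le C\zeta^{-j/2}\|e\|\quad(j=1,2),\qquad\|e^{-\tau A}e-e\|\le C\tau\zeta^{-1}\|e\| .
$$
By (22), $|F|_1\le C\rho\|e\|$ and $|F|_2\le C\rho^2$. By (20),
$$
\|F\|\le C\min\{\sqrt\tau,\tau/h\}\,[f]_{-1}\le C\tau\zeta^{-1/2}\rho\|e\| .
$$
Adding these estimates proves (24). ∎

**Lemma 7.** *For every integer $s\ge0$, $\ |\Psi W^k-W^{k+1}|_s\le C_s\tau\epsilon e^{-\beta t_k}$.*

*Proof.* Let $V(t)=W(t_k+t)$, and let $v_\ell$ be the stages started from $W^k$. By (6) and (20), they are bounded in every norm $[\cdot]_s$. We claim that, for all $s$,
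$$
[v_\ell-V]_s\le C_s(\tau^{\ell+1}+\tau\epsilon)e^{-\beta t_k}.
$$
This is clear for $\ell=0$. For $\ell\ge1$, the difference $y=v_\ell-V$ satisfies $y(0)=0$ and
$$
y'+Ay=\mathcal I\big(Q(v_{\ell-1})-Q(V)\big)+(\mathcal I-1)Q(V)-R .
$$
Apply (6) and the claim for $\ell-1$ with index $s+1$ to the first term. Apply the interpolation error formula to the second term, and (11) to the third. The right side is then $O((\tau^\ell+\epsilon)e^{-\beta t_k})$ in $[\cdot]_s$, and (20) proves the claim. Take $\ell=q$. ∎

We will use the following elementary fact twice. If nonnegative numbers satisfy
$$
a_{j+1}\le\exp\big(-\gamma\tau+C\tau e^{-2\gamma t_j}\big)a_j+C\tau\epsilon e^{-\beta t_j}\qquad(0\le j<k),
$$
then multiplying by $e^{\gamma t_{j+1}}$ and iterating gives
$$
a_k\le C'\big(a_0+\epsilon\min\{t_k,1\}\big)e^{-\gamma t_k},\tag{25}
$$
with $C'$ independent of $k$.

### 5.2. Convergence without the limiter

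In Sections 5.2–5.4, $w^k$ denotes the sequence with the initial value (4) and
$$
\tilde w^{k+1}=\Psi w^k,\qquad w^{k+1}=P_\delta\tilde w^{k+1}.
$$
We will show that it satisfies (b). It then coincides with the solution of (4).

Put $e^k=w^k-W^k$ and $\tilde e^k=\tilde w^k-W^k$. Note that $\tilde e^0=(2-\sigma)\epsilon\,\Pi I_hu_0$.

We prove by induction that $|\tilde e^j|_1\le e^{-\gamma t_j}$. This is true for $j=0$. Suppose it holds for $j\le k$. By (9),
$$
|w^j|_1,\ |W^j|_1\le\rho_0e^{-\gamma t_j}\qquad(j\le k),
$$
where $\rho_0$ is a fixed constant. Also $\|e^j\|\le\|\tilde e^j\|$, and
$$
\tilde e^{j+1}=(\Psi w^j-\Psi W^j)+(\Psi W^j-W^{j+1}).
$$
Hence (23), Lemma 7 and (25) give $\|\tilde e^j\|\le C\epsilon e^{-\gamma t_j}$ for $j\le k+1$. The first estimate in (24) and Lemma 7 now give
$$
|\tilde e^{k+1}|_1\le C\zeta^{-1/2}\epsilon e^{-\gamma t_k}\le C\zeta^{3/2}e^{-\gamma t_k}.
$$
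This closes the induction for small $\zeta$.

Using also the other two estimates in (24), we conclude that for all $k\ge0$,
$$
\|e^k\|\le\|\tilde e^k\|\le C\epsilon e^{-\gamma t_k},\qquad|\tilde w^k|_2\le Ce^{-\gamma t_k},\qquad\|\tilde e^{k+1}-e^k\|\le C\tau\zeta .\tag{26}
$$
By (8) and Lemma 4, it follows that $\delta\le u^k\le C$ and $\|\phi^k\|_{L^\infty}\le C$.

### 5.3. Dissipation near equilibrium

**Lemma 8.** *There is $\eta>0$, independent of $\tau$ and $h$, such that every $w\in X$ with $|w|_2\le\eta$ satisfies $w,\Psi w\in K_\delta$ and*
$$
G_i(\Psi w)\le e^{-2\gamma\tau}G_i(w),\qquad i=1,2,3 .
$$

*Proof.* Apply Lemma 6 with $\bar w=0$, for $s=2$ and for $s=0$. For small $\eta$,
$$
[v_\ell]_2\le2\eta,\qquad[v_\ell]_0\le2\|w\|,\qquad\|v_\ell(t)\|_{L^\infty}\le C\eta\le c/2 .
$$
Hence $w,\Psi w\in K_\delta$. The assertion for $G_3$ follows from (23), since $\alpha>\gamma$.

For $G_2(w)=\frac12|w_1-w_2|_{-1}^2$, put $y_\ell=v_{\ell,1}-v_{\ell,2}$. Subtract the two components of (3) and use the first bound in (5). This gives
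$$
|y_\ell(t)|_{-1}\le e^{-\beta t}|y_0|_{-1}+C\eta\tau[y_{\ell-1}]_{-1}.
$$
Inductively $[y_\ell]_{-1}\le2|y_0|_{-1}$. For small $\eta$ it follows that
$$
|y_q(\tau)|_{-1}\le(e^{-\beta\tau}+C\eta\tau)|y_0|_{-1}\le e^{-\gamma\tau}|y_0|_{-1}.
$$

For $G_1$, put $v=v_q$, $f=\mathcal IQ(v_{q-1})$ and $\omega=c\log(1+v/c)-v$. By (7), $|\omega|_1\le C\eta|v|_1$. By (6), $[f]_{-1}\le C\eta\|w\|$. Therefore
$$
c\,\frac d{dt}G_1(v)=\langle v+\omega,\ -Av+f\rangle\le-(1-C\eta)|v|_1^2+C\eta\|w\|^2 .
$$
Taylor expansion gives $2cG_1(v)=(1+O(\eta))\|v\|^2$, and the same holds for $w$. Since $|v|_1^2\ge\beta\|v\|^2$, for small $\eta$ we obtain
$$
\frac d{dt}G_1(v)\le-2\alpha G_1(v)+C\eta G_1(w).
$$
Thus $G_1(\Psi w)\le(e^{-2\alpha\tau}+C\eta\tau)G_1(w)\le e^{-2\gamma\tau}G_1(w)$. ∎

By (26), there is a time $T_*$, independent of $\tau$ and $h$, such that $|\tilde w^k|_2\le\eta$ for $t_k\ge T_*$. For such $k$, Lemma 8 gives $w^k=\tilde w^k$ and the inequalities in (b).

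### 5.4. Dissipation up to time $T_*$

Let $t_k\le T_*$. Here $o(1)$ denotes a quantity that tends to zero as $\zeta\to0$, uniformly over these $k$. Put
$$
U=I_hu(t_{k+1}),\qquad\dot U=I_hu_t(t_{k+1}).
$$

**The discrete time derivative.** Since $u_{tt}$ is bounded on $[0,\infty)$, for every $a>0$ we have
$$
0\le u(t+a)\le u(t)+au_t(t)+Ca^2 .
$$
Optimizing in $a$ gives, componentwise,
$$
\dot U\ge-C\sqrt U .\tag{27}
$$

By the last estimate in (26),
$$
\tilde u^{k+1}=u^k+\tau(\dot U+\varrho),\qquad\|\varrho\|\le C\zeta .
$$
At a node where a component of $\tilde u^{k+1}$ is below $\delta$, the bound $u^k\ge\delta$ and (27) give, for that component,
$$
\delta-\tilde u^{k+1}\le-\tau(\dot U+\varrho)\le\tau|\varrho|+C\tau\big(\delta+|\tilde u^{k+1}-U|\big)^{1/2}.
$$
Since $\|\tilde u^{k+1}-U\|\le C\epsilon$ and $\sqrt\epsilon\le\zeta$, we obtain
$$
\|(\delta-\tilde u^{k+1})^+\|_{L^1}\le C\tau\zeta .
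$$

By (8), the correction $u^{k+1}-\tilde u^{k+1}$ has positive part $(\delta-\tilde u^{k+1})^+$. It has mean zero, so its $L^1$ norm is twice that of its positive part. Hence
$$
\Big\|\frac{u^{k+1}-u^k}\tau-\dot U\Big\|_{L^1}\le C\zeta .\tag{28}
$$

**The energy increments.** We claim that
$$
\frac{G_i(w^{k+1})-G_i(w^k)}\tau\le-2g_i(t_{k+1})+o(1),\qquad i=1,2,3 .\tag{29}
$$
By convexity and mass conservation, the left side is at most $\langle Z_i,(u^{k+1}-u^k)/\tau\rangle$, where
$$
Z_1=\log u^{k+1},\qquad Z_2=(\phi^{k+1},-\phi^{k+1}),\qquad Z_3=2w^{k+1}.
$$
Each $Z_i$ is bounded by $C|\log\zeta|$. By (28), the left side of (29) is therefore at most $\langle Z_i,\dot U\rangle+o(1)$.

For $i=2,3$, (12), (26) and the convergence of Riemann sums give $\langle Z_i,\dot U\rangle=g_i'(t_{k+1})+o(1)$. Lemma 3(ii) then proves (29).

For $i=1$, fix $\nu\in(0,1]$ and write
$$
Z_1=\log(u^{k+1}+\nu)-\log(1+\nu/u^{k+1}).
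$$
Since $x\mapsto\log(x+\nu)$ is Lipschitz on $[0,\infty)$, the first term contributes $g_{1,\nu}'(t_{k+1})+o(1)$ to $\langle Z_1,\dot U\rangle$. For the second term, (27) and $\log(1+x)\le\sqrt x$ give pointwise
$$
\begin{aligned}
-\dot U\log(1+\nu/u^{k+1})&\le C\Big(\sqrt{u^{k+1}}+|U-u^{k+1}|^{1/2}\Big)\log(1+\nu/u^{k+1})\\
&\le C\sqrt\nu+C|\log\zeta|\,|U-u^{k+1}|^{1/2}.
\end{aligned}
$$
The mean of the last term is $O(\zeta|\log\zeta|)$. By Lemma 3(ii), for each fixed $\nu$,
$$
\langle Z_1,\dot U\rangle\le-2g_{1,\nu}(t_{k+1})+C\sqrt\nu+o(1),
$$
with $C$ independent of $\nu$. Moreover $g_{1,\nu}\to g_1$ uniformly in time as $\nu\to0$. Letting first $\zeta\to0$ and then $\nu\to0$ proves (29) for $i=1$.

**Conclusion.** If $g_1$ or $g_3$ vanishes identically, then $w^k=0$ for all $k$. If $g_2$ vanishes identically, then $p_0=n_0$, and the scheme preserves $w_1^k=w_2^k$. In these cases the corresponding inequality in (b) is trivial.

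Otherwise, Lemma 3(iii) shows that $g_i$ has a positive lower bound on $[0,T_*+1]$. By (12), (26) and the uniform continuity of $x\log x$ on bounded subsets of $[0,\infty)$,
$$
G_i(w^{k+1})=g_i(t_{k+1})+o(1).
$$
For small $\zeta$, (29) thus gives $G_i(w^{k+1})-G_i(w^k)\le-2\alpha\tau G_i(w^{k+1})$. Consequently
$$
G_i(w^{k+1})\le(1+2\alpha\tau)^{-1}G_i(w^k)\le e^{-2\gamma\tau}G_i(w^k).
$$

Together with Section 5.3, this shows that the sequence without the limiter satisfies (b) at every step. This proves (d). Now (12) and (26) prove (c).

### 5.5. Proof of (e)

It suffices to treat $s\ge2$. Let $\bar w^k=\Psi^k\tilde w^0$ be the sequence with neither projection nor limiter.

As long as $|\bar w^j-W^j|_s\le e^{-\gamma t_j}$, Lemma 6 applies with $\rho=C_se^{-\gamma t_j}$. If this holds for all $j<k$, then (23), Lemma 7 and (25) give
$$
|\bar w^k-W^k|_s\le C_s\big(|\tilde e^0|_s+\epsilon\min\{t_k,1\}\big)e^{-\gamma t_k}\le C_s'\epsilon e^{-\gamma t_k}.\tag{30}
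$$
By induction, (30) holds for all $k$ when $\zeta$ is small. We show that $\bar w^k\in K_\delta$ for every $k$.

If $u_0>0$, then $u$ has a positive lower bound on $[0,\infty)$. Since $\|\bar w^k-W^k\|_{L^\infty}\le C\epsilon$, (10) gives $c+\bar w^k\ge\delta$ for small $\zeta$.

If $\sigma=2$, then $\tilde e^0=0$, so
$$
\|\bar w^k-W^k\|_{L^\infty}\le C_2\epsilon\min\{t_k,1\}
$$
for some constant $C_2$. Put $t_*=c/(2C_2)$. For $t_k\le t_*$, (10) gives
$$
c+\bar w^k\ge\tfrac32c\epsilon-\tfrac12c\epsilon=\delta .
$$
For $t_k\ge t_*$, the solution $u$ has a positive lower bound by Lemma 3(i), and we conclude as in the first case.

In both cases the projection leaves every $\bar w^k$ unchanged. By (d), $w^k=\bar w^k$ for all $k$. Now (12) and (30) prove (e). ∎
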